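# The product formula for Belkale–Kumar coefficients: a counterexample, a correction, and a short proof of the (co)adjoint rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem 1.2 of Searles's *Root-theoretic Young diagrams and Schubert calculus II* expresses each $GL_n$ Belkale–Kumar coefficient as a product of jeu de taquin counts. It cannot be proved at full strength, because it is false: on $Fl(3,6;9)$ it gives 8 for a coefficient equal to 6. We give a short proof of a corrected formula, valid for every coefficient, and determine exactly the flag varieties on which the original formula holds. We also give a short direct proof of the paper's other principal result, Theorem 1.13, without its Pieri hypothesis.

## 1. Results

Divide $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_d$ of sizes $r_1,\dots,r_d$. Let $F$ be the variety of flags $0=V_0\subset\dots\subset V_d=\mathbb C^n$ with $\dim V_i/V_{i-1}=r_i$. Its Schubert classes are indexed by the permutations that increase on each block. Fix three such permutations $u,v,w$, with structure constant $C_{uv}^w$.

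For $i<j$, let $\lambda_{ij}$ be the partition with parts
$$\#\{q\in I_j: u(p)>u(q)\},\qquad p\in I_i .$$
This is the part of the root-theoretic Young diagram of $u$ in the region $I_i\times I_j$. Define $\mu_{ij}$ and $\nu_{ij}$ from $v$ and $w$ in the same way. Call the triple *balanced* if $|\lambda_{ij}|+|\mu_{ij}|=|\nu_{ij}|$ for all $i<j$.

The Belkale–Kumar coefficient $b$, as defined in [S, KP], is $C_{uv}^w$ for a balanced triple and $0$ otherwise. By Schützenberger's rule, the jeu de taquin count of a region is the Littlewood–Richardson number $e_{ij}=c_{\lambda_{ij}\mu_{ij}}^{\nu_{ij}}$. Theorem 1.2 of [S] asserts that
$$b=\prod_{i<j}e_{ij}.\tag{$*$}$$

### Previous work

Searles deduces $(*)$ from the equivalent Theorem 3 of Knutson and Purbhoo [KP], whose argument uses puzzles and honeycombs. Richmond [Ri1, Ri2] and Ressayre [Re] proved a coarser factorization, reproved in Section 2. For $d=3$ and $e_{23}=1$, formula $(*)$ follows from that factorization and a theorem of Derksen and Weyman; see [Re].

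The rules for isotropic Grassmannians of 2-planes are due to Searles and Yong [SY]. Their proof combines the Pieri rules of [BKT], the case analysis proving [S, Theorem 1.13], and a verification of associativity.

### What is new

**Theorem A.** *Formula $(*)$ is false. For blocks of sizes $3,3,3$ and*
$$u=v=147\,258\,369,\qquad w=369\,258\,147,$$
*we have $b=6$ and $e_{12}=e_{13}=e_{23}=2$.*

This also refutes [KP, Theorem 3]. It does not contradict the puzzle rule of [KP]. I know of no earlier record of the failure.

To state the correction, let $\alpha,\beta,\gamma$ be partitions in an $r\times N$ rectangle, and let $\gamma^\vee$ be the complement of $\gamma$. For a lower triangular $t\in GL_r$, put $t^\alpha=\prod_p t_{pp}^{\alpha_{r+1-p}}$. Let $U(\alpha,\beta,\gamma;N)$ be the space of regular functions on $GL_r^3$ satisfying
$$f(xg_1t_1,\,xg_2t_2,\,xg_3t_3)=(\det x)^N\,t_1^\alpha t_2^\beta t_3^{\gamma^\vee}f(g_1,g_2,g_3)$$
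for all $x\in GL_r$ and all lower triangular $t_1,t_2,t_3$. By the Borel–Weil theorem, its dimension is the multiplicity of $\det^N$ in the product of Schur modules $S_\alpha\otimes S_\beta\otimes S_{\gamma^\vee}$, which is $c_{\alpha\beta}^\gamma$.

Put $U_{ij}=U(\lambda_{ij},\mu_{ij},\nu_{ij};r_j)$. This is a space of functions on $GL_{r_i}^3$ of dimension $e_{ij}$. Let $W_i=U_{i,i+1}\cdots U_{id}$ be the span of the products of one function from each factor.

**Theorem B.** *For every triple, $b=\prod_{i=1}^{d-1}\dim W_i$.*

Thus $(*)$ uses the tensor product $\bigotimes_{j>i}U_{ij}$ where it should use its image under multiplication.

**Theorem C.**

1. *Always $b\le\prod e_{ij}$. Moreover, $b=0$ if and only if some $e_{ij}=0$.*
2. *Formula $(*)$ holds if there are no $i<j<k$ with $e_{ij},e_{ik},e_{jk}\ge2$.*
3. *Formula $(*)$ holds for all triples on $F$ if and only if at most two blocks have size at least 3.*

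**Theorem D.** *The product $\star$ of [S, SY] computes the product of any two Schubert classes on $LG(2,2n)$, $n\ge3$, and on $OG(2,2n)$, $n\ge4$.*

Theorem 1.13 of [S] is the case where one factor is a Pieri class. Only the proof of Theorem D is new. It needs neither the Pieri rules of [BKT] nor an associativity check.

We use only classical results, and none from [S], [SY] or [KP]. Cohomology has rational coefficients, and degree means complex codimension.

## 2. The counterexample

For a set $J$ of blocks, delete the entries of $u,v,w$ outside those blocks and standardize. This leaves the partitions $\lambda_{ij},\mu_{ij},\nu_{ij}$ with $i,j\in J$ unchanged. Call the resulting coefficient $b_J$.

If the blocks are divided into consecutive groups, we can also *merge* each group into one block by sorting its entries. Both operations preserve balance.

**Lemma 1** (Richmond, Ressayre). *For a balanced triple, $b=b_{\rm merged}\prod_J b_J$, where $J$ runs over the groups.*

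*Proof.* Work in the cohomology of the complete flag variety. Let $S'\subset S_n$ be the Young subgroup of the merged blocks. Write each permutation as $y=y^0y'$, with $y^0$ minimal in $yS'$ and $y'\in S'$.

The classes $\sigma_{y^0}$ span the cohomology ring $A$ of the merged flag variety. By Leray–Hirsch, the $\sigma_z$ with $z\in S'$ form a basis over $A$. Put $H_p=\sum_{\ell(z)\le p}A\sigma_z$. Every class of degree at most $p$ lies in $H_p$, so $H_pH_q\subset H_{p+q}$.

For $z\in S'$, the divided difference operator $\partial_z$ is $A$-linear. It sends $\sigma_y$ to $\sigma_{yz^{-1}}$ if $\ell(yz^{-1})=\ell(y)-\ell(z)$, and to $0$ otherwise.

Expand $\sigma_y=\sum a_z\sigma_z$, and take any longest $z$ with $a_z\ne0$. Applying $\partial_z$ gives $\sigma_{yz^{-1}}=a_z\in A$, so $z=y'$. Hence
$$\sigma_y\equiv\sigma_{y^0}\sigma_{y'}\pmod{H_{\ell(y')-1}}.$$
In particular, $H_p$ has basis $\{\sigma_y:\ell(y')\le p\}$.

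Balance gives $\ell(u')+\ell(v')=\ell(w')$. So, modulo $H_{\ell(w')-1}$,
$$\sigma_u\sigma_v\equiv(\sigma_{u^0}\sigma_{v^0})(\sigma_{u'}\sigma_{v'})\equiv\sum_y C_{u^0v^0}^{y^0}\,C_{u'v'}^{y'}\,\sigma_y .$$
Take the coefficient of $\sigma_w$. Restriction to a fibre, which is a product of complete flag varieties, gives $C_{u'v'}^{w'}=\prod_J b_J$. ∎

Write $\lambda_{i*}=\sum_{j>i}\lambda_{ij}$, adding partitions row by row, and likewise for $\mu$ and $\nu$. Apply Lemma 1 to the groups $\{1\}$ and $\{2,\dots,d\}$, and iterate. For a balanced triple this gives
$$b=\prod_{i=1}^{d-1}c_{\lambda_{i*}\mu_{i*}}^{\nu_{i*}}.\tag{1}$$

**Proof of Theorem A.** More generally, take $d$ blocks of size 3, with
$$u(I_i)=v(I_i)=\{i,\ d+i,\ 2d+i\},\qquad w(I_i)=\{d+1-i,\ 2d+1-i,\ 3d+1-i\}.$$
Then $\lambda_{ij}=\mu_{ij}=(2,1,0)$ and $\nu_{ij}=(3,2,1)$ for all $i<j$, so the triple is balanced.

The skew shape $(3N,2N,N)/(2N,N)$ has three rows of length $N$, no two of which share a column. In a Littlewood–Richardson filling of content $(2N,N)$, the top row consists of 1s. The $N$ 2s can then be divided between the other two rows in any way. Therefore
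$$c_{(2N,N),(2N,N)}^{(3N,2N,N)}=N+1 .$$
So every $e_{ij}$ equals 2, and $(*)$ predicts $2^{\binom d2}$. But (1) gives $b=d!$. For $d=3$ these numbers are 8 and 6. ∎

## 3. Proof of Theorem B

If the triple is unbalanced, some $U_{ij}$ is zero and both sides vanish. Assume it is balanced. Weights add under multiplication, so
$$W_i\subset U(\lambda_{i*},\mu_{i*},\nu_{i*};\,r_{i+1}+\dots+r_d).$$
By (1), $\prod\dim W_i\le b$.

It remains to find $b$ independent elements of $W_1\otimes\dots\otimes W_{d-1}$. We use Schofield's determinants [Sc]. For $d=2$, the argument is that of Belkale [B] and Derksen–Schofield–Weyman [DSW].

**The intersection.** Put $w_1=u$ and $w_2=v$. Let $w_3$ index the Poincaré dual of $\sigma_w$, so that its partitions are the $\nu_{ij}^\vee$. Take three general complete flags $\mathbb C^n=E_s^1\supset\dots\supset E_s^n$, for $s=1,2,3$. By Kleiman's theorem, the corresponding Schubert cells meet transversally in a set $Z$ of $b$ points.

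That $V$ lies in the $s$th cell means that there is a basis $f_{s,1},\dots,f_{s,n}$ with
$$V_i=\langle f_{s,p}:p\in I_1\cup\dots\cup I_i\rangle,\qquad E_s^k=\langle f_{s,p}:w_s(p)\ge k\rangle .$$
For each $V\in Z$, fix these three bases and identifications $V_i/V_{i-1}\cong\mathbb C^{r_i}$. For each $s$, the images of the $f_{s,p}$ with $p\in I_i$ are the columns of an invertible matrix. The three matrices form a point $g^i(V)\in GL_{r_i}^3$.

**The determinants.** For $i<j$, $g\in GL_{r_i}^3$ and $h\in GL_{r_j}^3$, consider the linear map
$$L_{ij}(g,h):\ \varphi\in\operatorname{Hom}(\mathbb C^{r_i},\mathbb C^{r_j})\longmapsto\big((h_s^{-1}\varphi g_s)_{qp}\big).$$
The coordinates run over $s=1,2,3$ and the pairs $(p,q)\in I_i\times I_j$ with $w_s(p)>w_s(q)$. By balance there are $r_ir_j$ of them. So the map has a determinant $\theta_{ij}(g,h)$.

Replacing every $g_s$ by $xg_s$ multiplies $\theta_{ij}$ by $(\det x)^{r_j}$. Replacing one $g_s$ by $g_st$, with $t$ lower triangular, changes the coordinates triangularly, because $w_s$ increases on $I_i$. The diagonal factor at coordinate $(s,p,q)$ is $t_{pp}$. Hence $\theta_{ij}(\cdot,h)\in U_{ij}$.

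For each $V'\in Z$ we therefore obtain a function
$$\Theta_{V'}(g^1,\dots,g^{d-1})=\prod_{i<j}\theta_{ij}\big(g^i,g^j(V')\big)\ \in\ W_1\otimes\dots\otimes W_{d-1}.$$
We show that its value at $(g^i(V))_i$ is nonzero exactly when $V=V'$. This proves that the $b$ functions are independent.

**The case $V\ne V'$.** Take the least $i$ with $V_i\ne V'_i$, and then the least $j$ with $V_i\subset V'_j$. Then $j>i$, and the identity induces a nonzero map
$$\varphi:V_i/V_{i-1}\to V'_j/V'_{j-1}.$$
The vector $f_{s,p}$ lies in $E_s^{w_s(p)}$. So it is a combination of the basis vectors $f'_{s,q}$ of $V'$ with $w_s(q)\ge w_s(p)$. Thus $L_{ij}(g^i(V),g^j(V'))$ kills $\varphi$, and the factor $\theta_{ij}$ vanishes.

**The case $V=V'$.** Use coordinates on $\mathbb C^n$ that lift those on the quotients $V_i/V_{i-1}$. The matrix $G_s$ with columns $f_{s,p}$ is then block upper triangular. Identify $T_VF$ with the strictly block lower triangular matrices $T$.

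In the basis $f_s$, the Lie algebras of the stabilizers of $V$ and $E_s$ together span all matrix positions except the $(q,p)$ with $p<q$ and $w_s(p)>w_s(q)$. Transversality therefore says that the map
$$T\longmapsto\big((G_s^{-1}TG_s)_{qp}\big)_{s;\ p<q,\ w_s(p)>w_s(q)}$$
is invertible.

The $(j,i)$ block of $G_s^{-1}TG_s$ involves only the blocks $T_{j'i'}$ with $j'\ge j$ and $i'\le i$. When the blocks are ordered by $j-i$, the displayed map is thus block triangular. Its diagonal blocks are the square maps $L_{ij}(g^i(V),g^j(V))$, so all their determinants are nonzero. ∎

This gives a second disproof of $(*)$, independent of Lemma 1. In Theorem A we have $U_{12}=U_{13}$, so $W_1$ is a quotient of the three-dimensional space $\operatorname{Sym}^2U_{12}$. The independence just proved gives $b\le3\cdot2<8$.

## 4. Proof of Theorem C

The coordinate ring of $GL_r^3$ is a domain, so part 1 follows from Theorem B. When all $e_{ij}$ are nonzero, Theorem B also shows that $(*)$ holds exactly when every multiplication map $\bigotimes_{j>i}U_{ij}\to W_i$ is injective. One-dimensional factors affect neither this injectivity nor $\dim W_i$.

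**Part 2.** We may assume that all $e_{ij}\ge1$. By the criterion, $(*)$ holds if each $i$ has at most one $j>i$ with $e_{ij}\ge2$.

Passing to annihilator flags reverses the blocks and transposes the partitions. It preserves $b$ and the numbers $e_{ij}$. So $(*)$ also holds if each $j$ has at most one $i<j$ with $e_{ij}\ge2$.

Now fix $i$ and put $J=\{j>i:e_{ij}\ge2\}$. By hypothesis, $e_{jk}=1$ for all $j<k$ in $J$. The previous paragraph therefore applies to the triple restricted to $\{i\}\cup J$. Hence multiplication is injective on $\bigotimes_{j\in J}U_{ij}$, as required.

**Part 3.** A Littlewood–Richardson number whose shapes have at most two rows, or at most two columns, is at most 1. So $e_{ij}\ge2$ forces $r_i,r_j\ge3$, and part 2 gives sufficiency.

Conversely, suppose three blocks have size at least 3. Split each of them into one block of size 3 and singletons. Split all other blocks into singletons. Name the new blocks in order
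$$P<x<Q<y<R<z<S,$$
where $x,y,z$ have size 3 and $P,Q,R,S$ are increasing, possibly empty, strings of singletons.

Encode $w_s$ by the word with letter $i$ in the positions $w_s(I_i)$. With bars denoting reversal, take
$$\begin{aligned}
w_1&:\ P\cdot xQyz\cdot xyRz\cdot xyz\cdot S,\\
w_2&:\ P\cdot xyz\cdot xQyRz\cdot xyz\cdot S,\\
w_3&:\ \bar S\cdot xyz\cdot xy\bar Rz\cdot x\bar Qyz\cdot\bar P .
\end{aligned}$$
Count inversions over the three words together. Two singletons give one inversion, always in $w_3$. A singleton and one of $x,y,z$ give three. Two of $x,y,z$ give nine. So the triple is balanced.

Its restriction to $\{x,y,z\}$ is the triple of Theorem A. Every $e_{ij}$ involving a singleton equals 1, being a structure constant of a projective space. By Theorem B, $b_J$ is $6$, $2$ or $1$ according as $J$ contains three, two or fewer of $x,y,z$.

Merge back to the original blocks. By Lemma 1, the merged triple has $b=6$, and the region formed by groups $J,J'$ has count $b_{J\cup J'}$. The product of these counts is 8. ∎

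## 5. Proof of Theorem D

We restrict and push forward along the embedding in the ordinary Grassmannian. This is a standard device; compare [P] for odd symplectic Grassmannians.

### The rule

Let $X$ be $LG(2,2n)$ (type C) or $OG(2,2n)$ (type D). Put $(a,N)=(1,1)$ in type C and $(a,N)=(2,4)$ in type D. Put $K=2n-2-a$.

A *shape* is a partition $\lambda\subset2\times K$ with a marking. It is either *off*, written $\langle\lambda|\circ\rangle$, with degree $|\lambda|\le K$, or *on*, written $\langle\lambda|\bullet\rangle$, with degree $|\lambda|+1>K$. Symbols that are not shapes count as zero.

For shapes $\lambda,\mu$, put $M=\min(\lambda_1-\lambda_2,\mu_1-\mu_2)$. Define $\lambda\diamond\mu$ as the sum, over $\nu=(\lambda_1+\mu_1-k,\lambda_2+\mu_2+k)$ with $0\le k\le M$, of:

- (A) $\langle\nu|\circ\rangle$, if both shapes are off and $|\nu|\le K$;
- (B) $\langle\nu_1,\nu_2-1|\bullet\rangle+\langle\nu_1-1,\nu_2|\bullet\rangle$, if both are off and $|\nu|>K$;
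- (C) $\langle\nu|\bullet\rangle$, if exactly one is on;
- (D) $0$, if both are on.

In type C, shapes index Schubert classes and $\star=\diamond$.

In type D, put $m=n-2$, so that $K=2m$. A shape with a part equal to $m$ is *ambiguous*. It indexes two classes, of charges $+1$ ($\uparrow$) and $-1$ ($\downarrow$). Every other shape indexes one *neutral* class, of charge 0. A shape is *Pieri* if its second part is 0. Writing brackets for indicators, put $\operatorname{fsh}\lambda=[\lambda_1\ge m]$ for off shapes and $\operatorname{fsh}\lambda=1+[\lambda_2\ge m]$ for on shapes.

Let $\lambda,\mu$ carry charges $c,c'$. If both shapes are $\langle m,0|\circ\rangle$, then $\lambda\star\mu$ is the sum of the $\langle K-j,j|\circ\rangle$ with $0\le j\le m$ and $(-1)^{m+j}=cc'$. The term $j=m$, if present, has charge $c$. Otherwise, modify $\lambda\diamond\mu$ as follows.

- (i) Multiply each term with first part $K$ by $\eta=1+(-1)^mcc'$.
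- (ii) Multiply each term $\kappa$ by $2^{\operatorname{fsh}\kappa-\operatorname{fsh}\lambda-\operatorname{fsh}\mu}$.
- (iii) Replace an ambiguous $\kappa$ by $\frac12\big((1+z)\kappa^\uparrow+(1-z)\kappa^\downarrow\big)$.

Here $z=0$ if neither factor is Pieri. Otherwise let $\lambda$ be a Pieri factor, neutral if possible. Then $z=c'$, with one exception: $z=(-1)^{\mu_1}c$ when $\lambda$ is charged and $\mu$ is neutral and on with $|\mu|=K$.

### Indexing

Fix a complete flag with $F_j^\perp=F_{2n-j}$. A Schubert cell of $X$ consists of the planes $\Sigma$ for which $\dim(\Sigma\cap F_j)$ jumps at given positions $p<q$, where $p+q\ne2n+1$. Counting inversions gives its shape:

| | off: $p+q>2n+1$ | on: $p+q<2n+1$ |
|---|---|---|
| C | $(2n-1-p,\ 2n-q)$ | $(2n-2-p,\ 2n-1-q)$ |
| D | $(2n-1-p-[p\le n],\ 2n-q)$ | $(2n-3-p,\ 2n-1-q-[q\le n])$ |

An ambiguous shape has charge $\uparrow$ when $p$ and $q$ lie on the same side of $n+\frac12$. In the notation of [BKT, §4], used in [S, Theorem 1.13], the same cell is named $(\lambda_1,\lambda_2)$ if off and $(\lambda_1+1,\lambda_2)$ if on. The "type" there records the charge.

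In type D, take a reflection $\rho\in O_{2n}$ that preserves every $F_j$ except $F_n$. It exchanges the charges and fixes the neutral classes. Let $t_\lambda$ be $2^{\operatorname{fsh}\lambda}$ times the average of the classes of shape $\lambda$. The $t_\lambda$ form a basis of the $\rho$-invariant cohomology. In type C, put $t_\lambda=\sigma_\lambda$ and $\rho=1$.

### The invariant classes multiply by $\diamond$

Let $\iota:X\to Gr(2,2n)$ be the inclusion. Write $s_\nu$ for the Schubert classes of $Gr(2,2n)$. Its Schubert variety $\Omega_{pq}$ with jumps $p,q$ has class $s_{(2n-1-p,2n-q)}$. We claim that
$$\iota_*t_{\langle\kappa|\bullet\rangle}=N s_{\kappa+(a,a)}.\tag{2}$$

For an on shape, $F_p\perp F_q$. In type C, and in type D with $q\le n$, we therefore have $\Omega_{pq}\subset X$, which gives (2). In type D, the case $q=n+1$ follows by applying $\rho$.

In type D with $q>n+1$, resolve $\Omega_{pq}$ by the pairs $\ell\subset\Sigma\subset F_q$, where $\ell$ is a line in $F_p$. Put $L=(\Sigma/\ell)^*$. The quadratic form gives a section of $L^2$. Its zero divisor is reduced and irreducible, since the form has rank at least 4 on $F_q$. The divisor $\Sigma\subset F_{q-1}$ is cut out by a section of $L$. So our Schubert class pushes forward to $2[\Omega_{p,q-1}]$. Here $\operatorname{fsh}=1$, and (2) follows.

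Next we show that
$$\iota^*s_\nu=\begin{cases}t_{\langle\nu|\circ\rangle}&\text{if }|\nu|\le K,\\ t_{\langle\nu_1,\nu_2-1|\bullet\rangle}+t_{\langle\nu_1-1,\nu_2|\bullet\rangle}&\text{if }|\nu|>K.\end{cases}\tag{3}$$

The Poincaré dual of a class of shape $\langle\lambda|\circ\rangle$ has shape $\langle K-\lambda_2,K-\lambda_1|\bullet\rangle$. Suppose $|\nu|\le K$. By (2) and the projection formula, only classes of shape $\nu$ occur in $\iota^*s_\nu$. Each has coefficient 1 in type C and $2^{[\nu_1>m]}$ in type D. This is the first case.

For the second case, $X$ is the zero locus of a section of $\Lambda^2\Sigma^*$ or $\operatorname{Sym}^2\Sigma^*$. So $[X]=Ns_1s_{11}^{a-1}$, and the two sides have the same pushforward. Both are $\rho$-invariant, and (2) shows that $\iota_*$ is injective on invariant classes of degree greater than $K$.

Finally, $s_\lambda s_\mu=\sum s_\nu$, summed over the $\nu$ in the definition of $\diamond$. So (3) gives cases (A) and (B) for $t_\lambda t_\mu$. Equation (2) and the projection formula give (C). Case (D) holds because $\dim X=2K+1$. This proves Theorem D in type C.

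### The anti-invariant classes in type D

There is exactly one ambiguous shape in each degree $e$ with $m\le e\le3m+1$. For that shape put $\varepsilon_e=2^{\operatorname{fsh}-1}(\sigma^\uparrow-\sigma^\downarrow)$, and put $\varepsilon_e=0$ in all other degrees. A Schubert class $\sigma$ of shape $\lambda$ and charge $c$ then satisfies
$$2^{\operatorname{fsh}\lambda}\sigma=t_\lambda+c\,\varepsilon_{\deg\lambda}.$$
From now on we omit $\iota^*$.

**First, $s_1\varepsilon_e=\varepsilon_{e+1}$ for $e\ge m$.** Label the class of a Weyl group element $y$ by the root $y(x_1+x_2)$, where $x_1,\dots,x_n$ is the standard basis. For $\alpha'$ of degree one more than $\alpha$, Chevalley's formula gives the coefficient of $\sigma_{\alpha'}$ in $s_1\sigma_\alpha$. It is $k>0$ if $\alpha-\alpha'$ is $k$ times a root, and 0 otherwise.

In order of degree, the $\uparrow$ classes are
$$x_1+x_n,\ \dots,\ x_{n-1}+x_n,\ -x_{n-1}-x_n,\ \dots,\ -x_1-x_n.$$
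Negating $x_n$ gives the $\downarrow$ classes. The coefficients along each list are 1, except for a 2 in the middle. Those between the lists are 0, and neutral terms cancel by antisymmetry. This proves the claim.

**Second, $s_{11}\varepsilon_e=0$.** In $Gr(2,F_n)\subset X$ we have $s_{11}[\Omega_{3,n}]=[\Omega_{2,n-1}]$, which is neutral. Hence $s_{11}\varepsilon_{3m-1}=0$. The anti-invariant class $s_{11}\varepsilon_m$ is a multiple of $\varepsilon_{m+2}$. Multiplying by $s_1^{2m-1}$ shows that this multiple is zero, and the claim follows.

Modulo $s_{11}$, the class $s_\nu$ equals $s_1^{|\nu|}$ if $\nu_2=0$, and vanishes otherwise. So (3) gives
$$t_\lambda\varepsilon_e=\chi(\lambda)\,\varepsilon_{e+\deg\lambda}\quad(e\ge m),\qquad \chi(\lambda)=\begin{cases}[\lambda_2=0]&\lambda\text{ off},\\(-1)^{\lambda_2}&\lambda\text{ on}.\end{cases}\tag{4}$$
For on shapes with $|\lambda|=K$, use $\nu=(K+1-j,j)$ and induction on $j$. For $|\lambda|>K$, both sides vanish by degree.

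**Third,**
$$\varepsilon_m^2=\sum_{j=0}^m(-1)^{m+j}\,t_{\langle K-j,j|\circ\rangle}.\tag{5}$$
Indeed, $\varepsilon_m^2$ is invariant, so it equals $\sum a_jt_{\langle K-j,j|\circ\rangle}$ for some $a_j$. It is killed by $s_{11}$, so (B) gives $a_j+a_{j+1}=0$.

To find $a_0$, restrict to the $2m$-dimensional quadric of isotropic planes containing a general isotropic line. There $s_{11}=0$ and $\int s_1^K=2$. The two Schubert varieties of shape $\langle m,0|\circ\rangle$ consist of the planes meeting $F_n$ and $\rho F_n$ respectively. So $\varepsilon_m$ restricts to the difference of the two rulings, whose square has degree $2(-1)^m$. Thus $a_0=(-1)^m$.

Multiplying (5) by $s_1$ makes the sum telescope to $(-1)^ms_{(K+1,0)}$. By (3) and (C), for $e,f\ge m$,
$$\varepsilon_e\varepsilon_f=(-1)^m\,t_{\langle K,\,e+f-K-1|\bullet\rangle}\qquad\text{if }e+f>K.\tag{6}$$

### Comparison with the rule

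Let $\lambda,\mu$ have degrees $e,f$, and put $D=e+f$. By (4),
$$(t_\lambda+c\varepsilon_e)(t_\mu+c'\varepsilon_f)=t_\lambda t_\mu+cc'\varepsilon_e\varepsilon_f+\big(c'\chi(\lambda)+c\chi(\mu)\big)\varepsilon_D .$$
If both shapes are $\langle m,0|\circ\rangle$, substituting (5) and dividing by 4 gives the stated rule.

Otherwise, our normalization accounts for step (ii). If $cc'\ne0$, then $\langle K,D-K-1|\bullet\rangle$ occurs exactly once in $\lambda\diamond\mu$ whenever it is a shape. It comes from $k=0$ if both factors are off, and from $k=\mu_1-m$ if, say, $\mu$ is on. So (6) accounts for step (i).

For step (iii), we may assume $m\le D\le3m+1$. Let $A$ be the coefficient of the ambiguous shape after step (i). We must check that
$$zA=c'\chi(\lambda)+c\chi(\mu).$$

- **Neither factor is Pieri.** If one factor is charged, its degree exceeds $m$. The other is then off and has $\chi=0$. Both sides vanish.
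- **$\lambda$ is neutral and Pieri.** The right side is $c'=z$. If $c'\ne0$, then $A=1$: the ambiguous term comes from $k=0$ if $\mu$ is on, and from $k=M$ if $\mu$ is off.
- **$\lambda=\langle m,0|\circ\rangle$, and $\mu$ is off and not Pieri.** Here $\chi(\mu)=0$, and the preceding argument applies. Step (i) does not affect $A$, since $D\le3m$.
- **$\lambda=\langle m,0|\circ\rangle$, and $\mu$ is on and not Pieri.** Then $|\mu|=K$. The shape $\langle K,m|\bullet\rangle$ occurs once, at $k=m-\mu_2$, so $A=\eta$. The right side is $c'+(-1)^{\mu_1}c$. This equals $z\eta$ both for neutral $\mu$ and for $\mu=\langle m,m|\bullet\rangle$.

This proves Theorem D. ∎
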